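\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ra}{\rightarrow}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\title{On the N\'eron-Severi lattices of reductions of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the Picard number of a $K3$ surface over a number field can be certified by
finitely many of its reductions. We show that two reductions suffice, unless the surface has
real multiplication by a field of degree $5$, $6$ or $7$. Each of the remaining isogeny classes
contains a surface for which no finite set of reductions suffices. We also give optimal
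local-global statements for the rank of the N\'eron-Severi lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $K3$ surface over a number field $k$. Write $N$ for its geometric N\'eron-Severi
lattice and $\rho$ for the rank of $N$. For a finite place $\p$ of good reduction, write $N_\p$
for the geometric N\'eron-Severi lattice of the special fiber $X_\p$. Specialization embeds $N$
isometrically in $N_\p$, and the torsion of the cokernel is killed by a power of the residue
characteristic.

Given a nonempty finite set $\Sigma$ of such places, let $b(\Sigma)$ be the largest rank of a
lattice of signature $(1,*)$ that has an embedding of this kind in $N_\p$ for every
$\p\in\Sigma$. Then
$$\rho\leq b(\Sigma).$$
We say that $\Sigma$ \emph{certifies} the Picard number of $X$ if equality holds.

\begin{question}\label{q1}
Is the Picard number of $X$ certified by some finite set of places?
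\end{question}

\begin{question}\label{q2}
Can a lattice, or a rational quadratic space, of rank larger than $\rho$ be contained in all
the $N_\p$, or in all the $N_\p\otimes\Q$?
\end{question}

The first question comes from the work of van Luijk \cite{vL}. He wrote down surfaces of Picard
number $1$ by exhibiting two reductions of Picard number $2$ whose discriminants differ modulo
squares. Elsenhans and Jahnel refined his method in \cite{EJa} and \cite{EJb}. The idea of
exploiting the primitivity of $N$ in $N_\p$ appears in the second of these papers.

The reach of the comparison of discriminants was determined by Charles in \cite{Ch}. Fix a
complex embedding of $k$, let $T\subset H^2(X_\C,\Q)$ be the transcendental Hodge structure,
and let $E$ be its endomorphism algebra. By \cite{Za}, $E$ is a totally real or CM field. Put
$$e=\begin{cases}[E:\Q]&\text{if $E$ is totally real and $\dim_ET$ is odd,}\\
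0&\text{otherwise.}\end{cases}$$
Charles shows that the smallest rank of $N_\p$ is $\rho+e$, and that two discriminants lower
this bound by one when $e>0$. This answers Question \ref{q1} for $e\leq 1$. For larger $e$,
his algorithm searches for algebraic cycles on $X\times X$.

When $e>0$ one has $3\leq\dim_ET=(22-\rho)/e$, see \cite[\S4]{Ch}. So $e\leq 4$, except in
the three cases
$$(e,\rho)=(5,7),\ (6,4),\ (7,1),$$
in which $\dim_ET=3$. Our first result extends van Luijk's method to all the other surfaces.

\begin{thm}\label{two}
Let $r=0$ if $e\leq4$, let $r=1$ if $e=5$ or $6$, and let $r=2$ if $e=7$. There are two sets
$P$ and $Q$ of places of good reduction, of positive lower density, such that
$$b(\{\p,\q\})\leq\rho+r$$
for all $\p\in P$ and $\q\in Q$. In particular, if $e\leq 4$, two places certify the Picard
number of $X$.
\end{thm}

The certificate involves only the two intersection forms modulo $\ell^2$, for a suitable
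prime $\ell$. The number $4$ enters as the largest dimension of an anisotropic quadratic form
over $\Q_\ell$.

\bigskip

Our second result shows that the three exceptions are real. Call an even lattice
\emph{maximal} if it is not contained in a larger even lattice of the same rank.

\begin{thm}\label{fail}
Assume that $e\geq5$, and that either $\rho=1$ or $N$ is maximal.
\begin{enumerate}
\item No finite set of places certifies the Picard number of $X$.
\item There is a finite set $\Sigma_0$ of places of $k$ with the following property. For every
finite set $\Sigma$ of finite places disjoint from $\Sigma_0$, there are a finite extension
$k'$ of $k$ and a $K3$ surface $Y$ over $k'$, of geometric Picard number larger than $\rho$,
such that at every place of $k'$ above a place $\p\in\Sigma$, the surface $Y$ has good
reduction, geometrically isomorphic to $X_\p$.
\end{enumerate}
\end{thm}

The second part shows that the failure is not due to our looking only at lattices: the
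geometric special fibers themselves do not carry the information. Say that two $K3$ surfaces
are isogenous if their rational second cohomology groups are Hodge isometric.

\begin{cor}\label{iff}
\begin{enumerate}
\item If $\rho=1$, the Picard number of $X$ is certified by a finite set of places if and only
if $[E:\Q]\neq7$.
\item In general, $e\leq4$ if and only if every $K3$ surface over a number field that is
isogenous to $X$ has its Picard number certified by a finite set of places.
\end{enumerate}
\end{cor}

\begin{rk}
The three exceptional cases occur. By \cite{BGS}, every totally real field of degree at most
$7$ arises with $\dim_ET=3$ in a one-dimensional family of complex $K3$ surfaces. These
families are Shimura curves, and their algebraic points without complex multiplication give
examples over number fields.
\end{rk}

The answer to Question \ref{q2} depends on the coefficients.

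\begin{thm}\label{locglob}
\begin{enumerate}
\item A nondegenerate lattice that embeds isometrically in $N_\p$ for a set of places of
density $1$ has rank at most $\rho$.
\item A nondegenerate rational quadratic space that embeds in $N_\p\otimes\Q$ for a set of
places of density $1$ has dimension at most $\rho+\max(0,e-3)$. Some space of this dimension
embeds in $N_\p\otimes\Q$ for every place of good reduction.
\end{enumerate}
\end{thm}

Let us be clear about the limits of these results. They describe what reductions can and cannot
prove, and they do not enlarge the class of varieties whose Picard number is known to be
computable. For $K3$ surfaces, unconditional algorithms are given in \cite{HKT} in degree $2$
and in \cite{PTvL} in general. The preprint \cite{OAI} announces the Hodge conjecture for
products of $K3$ surfaces, which removes the hypothesis in Charles's algorithm. We prove
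nothing about other varieties. We also leave Question \ref{q1} open for individual surfaces
with $e=5$ or $6$ whose lattice $N$ is not maximal. Finally, Theorem \ref{fail} does not
restrict methods that use infinitesimal liftings of $X_\p$, as in \cite{EJb} and \cite{CS}.

\bigskip

Section 2 collects the known results that we need. In section 3 we show that, at a suitable
prime $\ell$, the new part of $N_\p$ can be prescribed at will, and we deduce Theorem
\ref{locglob}. Theorem \ref{two} is proved in section 4, and Theorem \ref{fail} and its
corollary in section 5.

\section{Galois images of $K3$ surfaces with real multiplication}

\subsection{Notation and the Tate conjecture}

A lattice is a free module of finite rank with a symmetric bilinear form. A submodule is
primitive if the quotient is torsion-free. We write $L(a)$ for $L$ with its form multiplied by
$a$, $\langle a_1,\ldots,a_n\rangle$ for a diagonal lattice, and $U$ for the unimodular
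hyperbolic plane. Recall that for $\ell$ odd, every $\Z_\ell$-lattice has an orthogonal basis,
and every unimodular $\Z_\ell$-lattice of rank at least $3$ has $U$ as an orthogonal summand.

The Tate conjecture is known for all $K3$ surfaces over finite fields, by work of Nygaard,
Ogus, Maulik, Charles, Madapusi Pera, Kim, and Ito, Ito and Koshikawa. We refer to \cite{MP},
\cite{IIK} and the references there. Let $\ell$ be prime to $\p$. By the Kummer sequence, the
cokernel of the $\ell$-adic cycle class map is the Tate module of the Brauer group, which is
torsion-free. Together with smooth base change, this gives the following.

\begin{thm}\label{tate}
The lattice $N_\p\otimes\Z_\ell$ is isometric to the sublattice of
$H^2(\overline X,\Z_\ell(1))$ formed by the classes fixed by some power of a Frobenius element
at $\p$.
\end{thm}

The specialization theorem of Charles is therefore unconditional.

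\begin{thm}[Charles, {\cite[Theorem 1]{Ch}}]\label{charles}
The rank of $N_\p$ is at least $\rho+e$ for every place $\p$ of good reduction. Equality holds
on a set of places of positive lower density.
\end{thm}

\subsection{The image of Galois at a split prime}\label{split}

Assume that $e>0$, and put $m=\dim_ET$, an odd integer at least $3$. Let $T_\Z$ be the
transcendental lattice. Fix an odd prime $\ell$ that splits completely in $E$, does not divide
the discriminant of $N$, and does not divide the index in $\mathcal O_E$ of the order of $E$
preserving $T_\Z$. There are infinitely many such primes.

The ring $\mathcal O_E\otimes\Z_\ell=\Z_\ell^e$ acts on $T_\Z\otimes\Z_\ell$ by self-adjoint
operators. Its idempotents give an orthogonal decomposition
\begin{equation}\label{dec}
H^2(\overline X,\Z_\ell(1))=N_\ell\oplus T_1\oplus\cdots\oplus T_e,
\end{equation}
where $N_\ell=N\otimes\Z_\ell$, all the summands are unimodular, and each $T_i$ has rank $m$.
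Let $\Gamma$ be the image of the absolute Galois group of $k$ in the isometry group of
(\ref{dec}). Let $G=\prod_iSO(T_i)$, a compact $\ell$-adic group acting trivially on $N_\ell$.

\begin{prop}\label{open}
The group $\Gamma\cap G$ is open in both $\Gamma$ and $G$.
\end{prop}

\begin{proof}
By the theorems of Zarhin \cite{Za} and Tankeev \cite{Ta}, see \cite[\S\S2--3]{Ch}, the
identity component of the Zariski closure of $\Gamma$ is $\prod_iSO(T_i\otimes\Q_\ell)$. So
$\Gamma\cap G$ is open in $\Gamma$. By a theorem of Chevalley, the Lie algebra of $\Gamma$ and
its algebraic hull have the same derived algebra. This hull is the Lie algebra of $G$, which is
semisimple since $m\geq3$. Hence $\Gamma$ and $G$ have the same Lie algebra.
\end{proof}

\section{N\'eron-Severi lattices of specializations}

The next proposition is the arithmetic input for our upper bounds. Its proof follows the method
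of \cite[\S4]{Ch}, where the continuity of Frobenius eigenspaces is used to produce two
different discriminants.

\begin{prop}\label{prescribe}
Assume that $e>0$, and let $\ell$ be as in \S\ref{split}. Let $M$ be any nondegenerate
$\Z_\ell$-lattice of rank $e$. Then there is a set of places $\p$ of good reduction, prime to
$\ell$ and of positive density, for which
$$N_\p\otimes\Z_\ell\simeq N_\ell\oplus M.$$
\end{prop}

\begin{proof}
Write $M=\langle a_1,\ldots,a_e\rangle$ with $a_i\neq0$. Let $\mu$ be the finite set of roots
of unity of degree at most $22$ over $\Q$.

As $m$ is odd, the characteristic polynomial of any $h\in SO(T_i)$ has the form $(t-1)Q_h(t)$.
Call $h$ \emph{general} if $Q_h$ has no root in $\mu$. In that case the vectors of $T_i$ fixed
by $h$ form a primitive sublattice $L_h$ of rank one. Let $W_i\subset SO(T_i)$ be the set of
general $h$ with $L_h\simeq\langle a_i\rangle$.

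The set $W_i$ is open. Indeed, being general is an open condition, and the line
$L_h\otimes\Q_\ell$ is the image of $Q_h(h)$, so it varies continuously with $h$. Nearby
elements thus have fixed lattices with nearby generators. The square of such a generator is
nonzero, so its class modulo squares of units is locally constant.

Moreover, $W_i$ meets every neighborhood of the identity. Since $T_i$ has a summand $U$, it
contains a primitive vector $v_i$ with $v_i^2=a_i$. The orthogonal complement $V_i$ of $v_i$ in
$T_i\otimes\Q_\ell$ is nondegenerate of even dimension. A maximal torus of $SO(V_i)$ has no
zero weight on $V_i$. So the elements without eigenvalue in $\mu$ form a nonempty Zariski-open
subset of the connected group $SO(V_i)$, and this subset meets every $\ell$-adic neighborhood
of the identity. Extend such an element by the identity on $v_i$. If it is close enough to the
identity, it preserves $T_i$ and lies in $W_i$.

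By Proposition \ref{open}, the set $\Gamma\cap\prod_iW_i$ is a nonempty open subset of
$\Gamma$. It contains a coset of an open normal subgroup. By Chebotarev's theorem, a set of
places $\p$ of positive density have a Frobenius element $F$ in this coset. We discard the
places of bad reduction and those above $\ell$.

The characteristic polynomial of $F$ has degree $22$ and rational coefficients, by the Weil
conjectures. So any root of unity among its eigenvalues lies in $\mu$. As the components of $F$
are general, the classes fixed by some power of $F$ are exactly those fixed by $F$. They form a
lattice isometric to $N_\ell\oplus\langle a_1,\ldots,a_e\rangle$, and Theorem \ref{tate}
concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{locglob}]
If $e=0$, the theorem follows from Theorem \ref{charles}. Assume that $e>0$. Note that a set of
density $1$ meets each of the sets given by Proposition \ref{prescribe}.

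Let $\Lambda$ be a lattice as in (1), and suppose that its rank is larger than $\rho$. For
every $n$, it embeds in $N_\ell\oplus\langle\ell^n,\ldots,\ell^n\rangle$. Its Gram matrix is
then congruent modulo $\ell^n$ to a matrix over $\Z_\ell$ of rank at most $\rho$. Its
determinant is divisible by every $\ell^n$, hence zero. This is a contradiction.

\bigskip

Let $V$ be a space as in (2), of dimension $\rho+e-c$. Every nondegenerate quadratic space $M$
of dimension $e$ over $\Q_\ell$ contains an integral lattice of rank $e$. So Proposition
\ref{prescribe} gives a space $C_M$ of dimension $c\geq0$ with
$$(N\otimes\Q_\ell)\oplus M\simeq(V\otimes\Q_\ell)\oplus C_M.$$
By Witt's cancellation theorem, $C_M$ determines $M$ up to isometry. As $\ell$ is odd, the
number of isometry classes of nondegenerate spaces over $\Q_\ell$ is $1$, $4$ and $7$ in
dimensions $0$, $1$ and $2$, and $8$ in each higher dimension \cite[Ch.~IV, \S2]{Se}. Therefore
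$c\geq\min(e,3)$, which is the required bound.

If $e\leq3$, the bound is attained by $N\otimes\Q$. Let $e\geq4$. The orthogonal complement of
$N$ in $N_\p\otimes\Q$ is negative definite of dimension at least $e$. A negative definite
rational form of dimension at least $4$ represents $-1$, by the Hasse-Minkowski theorem.
Applying this $e-3$ times, we embed $(N\otimes\Q)\oplus\langle-1\rangle^{e-3}$ in
$N_\p\otimes\Q$.
\end{proof}

\section{Bounding the Picard number with two places}

We compare a place where the new classes are as isotropic as possible with one where they are
as anisotropic as possible.

For two $\Z_\ell$-lattices $L$ and $L'$, let $b_\ell(L,L')$ be the largest rank of a free
$\Z/\ell^2$-module with a symmetric bilinear form that has isometric maps to $L/\ell^2L$ and to
$L'/\ell^2L'$, both injective modulo $\ell$. If $\p$ and $\q$ are prime to $\ell$, then
\begin{equation}\label{bl}
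\rho\leq b(\{\p,\q\})\leq b_\ell(N_\p\otimes\Z_\ell,N_\q\otimes\Z_\ell).
\end{equation}

\begin{lem}\label{local}
Let $\ell$ be odd, and let $N_\ell$ be a unimodular $\Z_\ell$-lattice of rank $\rho$. Let $A_0$
and $A_1$ be unimodular $\Z_\ell$-lattices, possibly zero, that are anisotropic modulo $\ell$.
Let $B$ be any $\Z_\ell$-lattice, and put
$$L=N_\ell\oplus U^r\oplus A_0\oplus A_1(\ell),\qquad L'=N_\ell\oplus B(\ell^2).$$
Then $b_\ell(L,L')\leq\rho+r$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a module as in the definition, with maps $i$ and $i'$. Let $\phi$ be the
composition of $i'$ with the projection to $N_\ell/\ell^2N_\ell$. Since the form of $B(\ell^2)$
vanishes modulo $\ell^2$, the map $\phi$ preserves the forms. Write
$$R=L\oplus N_\ell(-1)=R_0\oplus A_1(\ell),\qquad
R_0=N_\ell\oplus N_\ell(-1)\oplus U^r\oplus A_0.$$
The map $(i,\phi):\Lambda\ra R/\ell^2R$ is injective modulo $\ell$, and the form vanishes
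identically on its image.

The form on $A_1(\ell)$ is zero modulo $\ell$, so the image of $\Lambda$ in $R_0/\ell R_0$ is
totally isotropic. This space is the sum of $\rho+r$ hyperbolic planes and an anisotropic
space, so that image has dimension at most $\rho+r$.

Suppose that $\Lambda$ has larger rank. Then the image of $(i,\phi)$ contains the class of a
vector $\ell x+y$, with $x\in R_0$ and $y\in A_1\setminus\ell A_1$. Its square is congruent
modulo $\ell^2$ to $\ell$ times the square of $y$ in $A_1$. The latter is a unit, because $A_1$
is anisotropic modulo $\ell$. This contradicts the vanishing of the form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
If $e=0$, take for $P$ and $Q$ the set where $N_\p$ has rank $\rho$, and use Theorem
\ref{charles}.

Assume that $e>0$, choose $\ell$ as in \S\ref{split}, and let $u\in\Z_\ell^*$ be a nonsquare.
By the definition of $r$ we have $1\leq e-2r\leq4$. Let $A$ be the diagonal lattice whose
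entries are the first $e-2r$ terms of the list
$$1,\ -u,\ \ell,\ -u\ell.$$
It has the form $A_0\oplus A_1(\ell)$ of Lemma \ref{local}. Let $P$ and $Q$ be the sets given
by Proposition \ref{prescribe} for $M=U^r\oplus A$ and for
$M=\langle\ell^2,\ldots,\ell^2\rangle$. The theorem follows from the lemma and (\ref{bl}).
\end{proof}

\begin{rk}
The lattices $N_\p$ are computable by \cite{PTvL}, and computing $b_\ell$ is a finite problem.
One can therefore search for curves on $\overline X$ to bound $\rho$ from below, while running
through the triples $(\p,\q,\ell)$ to bound it from above by (\ref{bl}). The two bounds
eventually meet whenever $e\leq4$. This procedure needs no knowledge of $E$ and no cycles on
$X\times X$.
\end{rk}

\section{$K3$ surfaces with the same reductions}

To prove Theorem \ref{fail}, we first find a lattice of rank $\rho+1$ common to the given
reductions. We then realize it on a surface over a number field.

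\begin{lem}\label{represent}
\begin{enumerate}
\item Let $L$ be a nondegenerate lattice over $\Z$ or $\Z_\ell$, for any prime $\ell$, that
contains a nonzero isotropic vector. Then there is a positive integer $c$ such that every
multiple of $c$ is the square of a primitive vector of $L$.
\item Let $K$ be a free $\Z$-module of rank at least $5$ with a negative definite
$\Q$-valued form. Then there is a positive integer $c$ such that, for every sufficiently large
multiple $n$ of $c$, some primitive vector of $K$ has square $-2n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose isotropic vectors $f$ and $g$, with $f$ primitive and $f\cdot g\neq0$. Let $j$
be the index of their span in its saturation. For every $a$, the vector $f+jag$ is primitive.
Indeed, it is congruent to $f$ modulo any prime dividing $j$, and $f$ and $g$ are independent
modulo any other prime of the base ring. Its square is $2ja\,(f\cdot g)$.

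For (2), we may rescale the form to make it integral. If $\ell$ is odd and prime to the
discriminant, then $K\otimes\Z_\ell$ has a summand $U$, so it represents every element of
$\Z_\ell$ primitively. At each of the finitely many other primes, $K\otimes\Z_\ell$ is
isotropic because its rank is at least $5$, and (1) applies. Finally, a definite integral form
of rank at least $4$ primitively represents every integer of the right sign and of sufficiently
large absolute value that it primitively represents over all $\Z_\ell$. This is the theorem of
Kloosterman and Tartakowsky, see \cite[Ch.~11, Theorem 1.6]{Ca}.
\end{proof}

\begin{prop}\label{common}
Under the assumptions of Theorem \ref{fail}, let $\Sigma$ be a nonempty finite set of places of
good reduction. There is an even lattice $\Lambda$ of signature $(1,\rho)$ that embeds
primitively in $N_\p$ for every $\p\in\Sigma$.

If $N$ is primitive in all these $N_\p$, one can take $\Lambda=N\oplus\langle-2n\rangle$ for
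some $n>0$, with embeddings that extend the specialization maps.
\end{prop}

\begin{proof}
Assume first that $N$ is maximal. Its saturation in $N_\p$ is even, so $N$ is primitive in
$N_\p$. Let $K_\p$ be the image of $N_\p$ under orthogonal projection away from $N\otimes\Q$.
Then $K_\p\simeq N_\p/N$ as a group. It is negative definite, and has rank at least $5$ by
Theorem \ref{charles}. By Lemma \ref{represent}, there is one integer $n>0$ such that each
$K_\p$, for $\p\in\Sigma$, contains a primitive vector $w_\p$ of square $-2n$.

Lift $w_\p$ to a vector $w_\p+\gamma$ of $N_\p$, with $\gamma\in N\otimes\Q$. Then $\gamma$
pairs integrally with $N$, and $\gamma^2=(w_\p+\gamma)^2+2n$ is even. So $N+\Z\gamma$ is an
even lattice, and $\gamma\in N$ by maximality. Thus $w_\p\in N_\p$. The quotient of $N_\p$ by
$N\oplus\Z w_\p$ is $K_\p/\Z w_\p$, which is torsion-free.

\bigskip

Assume now that $\rho=1$. Then $e=7$ and each $N_\p$ has rank at least $8$. Being indefinite,
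it is isotropic by Meyer's theorem. By Lemma \ref{represent} there are primitive vectors
$h_\p\in N_\p$, for $\p\in\Sigma$, all of the same positive square. If $N$ is primitive in
every $N_\p$, we take for $h_\p$ the specialization of a fixed generator of $N$.

Choose a homomorphism $\lambda_\p:N_\p\ra\Z$ with $\lambda_\p(h_\p)=1$, and let
$K_\p=\ker\lambda_\p\cap h_\p^\perp$. This is a negative definite lattice of rank at least $6$.
As before, we find $n>0$ and primitive vectors $w_\p\in K_\p$ of square $-2n$. The group $N_\p$
is the direct sum of $\Z h_\p$ and $\ker\lambda_\p$, and $K_\p$ is primitive in
$\ker\lambda_\p$. Hence $\Z h_\p\oplus\Z w_\p$ is primitive in $N_\p$, and its isometry class
does not depend on $\p$.
\end{proof}

We use two known results to pass from lattices to surfaces.

\begin{thm}[Lieblich-Olsson, {\cite[Proposition A.1]{LO}}]\label{lift}
Let $Z$ be a $K3$ surface over an algebraically closed field of odd characteristic. Let
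$\Lambda\subset\mathrm{Pic}(Z)$ be a primitive subgroup of rank at most $10$ containing an
ample class. Then $Z$, together with the line bundles in $\Lambda$, lifts to a complete
discrete valuation ring of characteristic zero.
\end{thm}

\begin{thm}[Moret-Bailly, {\cite[Th\'eor\`eme 1.3]{MB}}]\label{approx}
Let $V$ be a smooth, geometrically irreducible variety over $k$, and let $\Sigma$ be a finite
set of places. For $\p\in\Sigma$, let $L_\p/k_\p$ be a finite Galois extension, and let
$\Omega_\p\subset V(L_\p)$ be a nonempty Galois-stable open subset. Then there are a finite
extension $k'/k$ and a point $y\in V(k')$ such that, for every $\p\in\Sigma$, the algebra
$k'\otimes_kL_\p$ is a product of copies of $L_\p$, and every $k$-embedding of $k'$ in $L_\p$
sends $y$ into $\Omega_\p$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{fail}]
Proposition \ref{common} gives $b(\Sigma)\geq\rho+1$, which is the first assertion.

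For the second, choose a very ample line bundle $H$ on $X$. Let $\Sigma_0$ be a finite set of
places containing those above $2$ and those ramified over $\Q$, and such that outside
$\Sigma_0$ the surface $X$ has a smooth projective model on whose fibers $H$ is very ample. For
$\p\notin\Sigma_0$ the absolute ramification index is less than $p-1$, so $N$ is primitive in
$N_\p$ by a theorem of Raynaud \cite[Th\'eor\`eme 4.1.2]{Ra}, see also \cite{EJb}.

Let $\Sigma$ be disjoint from $\Sigma_0$. We may assume that it is nonempty. Proposition
\ref{common} provides a lattice $\Lambda=N\oplus\langle-2n\rangle$ of rank at most $8$, and
primitive embeddings $j_\p:\Lambda\ra N_\p$ such that $j_\p(H)$ is very ample.

\bigskip

Put $g=H^2/2+1$. Consider the pairs $(Z,j)$, where $Z\subset\mathbb P^g$ is a $K3$ surface
embedded by a complete linear system, and $j:\Lambda\ra\mathrm{Pic}(Z)$ is an isometric
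embedding with $j(H)=\mathcal O(1)$. They are parametrized by a scheme of finite type over
$\Z$, locally closed in a power of the relative Picard scheme over an open subset of the
Hilbert scheme. Let $V$ be the open and closed part of its generic fiber on which $j$ is
primitive, and let $\mathcal V$ be the closure of $V$. The scheme $\mathcal V$ is flat over
$\Z$ and carries a smooth projective family of $K3$ surfaces.

For $\p\in\Sigma$, the geometric special fiber of $X$, the map $j_\p$ and a basis of sections
of $j_\p(H)$ define a point $x_\p$ of the parameter scheme over the algebraic closure of the
residue field. By Theorem \ref{lift}, the surface and $j_\p$ lift to characteristic zero. The
sections lift too, since a very ample line bundle on a $K3$ surface has no higher cohomology.
The lifted embedding of $\Lambda$ is primitive because its specialization is. Hence $x_\p$ is
a point of $\mathcal V$. In particular, $V$ is nonempty.

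We claim that $V$ is smooth and geometrically irreducible. Over $\C$, it is a
$PGL_{g+1}$-torsor over an open substack of the moduli stack of pairs $(Z,j)$ with $j$
primitive and $j(H)$ ample. Since $\Lambda$ has rank at most $8$, its primitive embedding in
the $K3$ lattice is unique up to isometry, and $\Lambda^\perp$ has a summand $U$, by
\cite[Theorem 1.14.4 and Corollary 1.13.5]{Ni}. By the Torelli theorem and the surjectivity of
the period map, see \cite{Do}, the stack is smooth, and is the quotient of a dense open subset
of the period domain of $\Lambda^\perp$ by the group of isometries of the $K3$ lattice that fix
$\Lambda$ pointwise. This open subset is the complement of a locally finite union of
hyperplane sections. The period domain has two connected components, and they are exchanged by
the isometry equal to $-1$ on the summand $U$ and to $1$ on its orthogonal complement. The
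claim follows.

\bigskip

Since $\mathcal V$ is flat and of finite type over $\Z$, each $x_\p$ lifts to a point of
$\mathcal V$ over the ring of integers of a finite Galois extension $L_\p$ of $k_\p$. Let
$\Omega_\p\subset V(L_\p)$ be the set of integral points that reduce to a conjugate of $x_\p$
over the residue field of $\p$. It is nonempty, open and Galois-stable. Apply Theorem
\ref{approx} to $V_k$, and let $Y$ be the surface over $k'$ corresponding to the point $y$.

The geometric N\'eron-Severi lattice of $Y$ contains $\Lambda$, so it has rank larger than
$\rho$. At every place of $k'$ above $\p\in\Sigma$, the point $y$ is integral, so $Y$ has good
reduction there. Its geometric special fiber is a conjugate of that of $X$ over the residue
field of $\p$. As $X_\p$ is defined over this field, the two are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
If $\rho=1$, then $T$ has dimension $21$. So $E$ has odd degree and is totally real, and
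$e=[E:\Q]$ is $1$, $3$ or $7$. The first assertion follows from Theorems \ref{two} and
\ref{fail}.

The integer $e$ is an isogeny invariant, so Theorem \ref{two} gives one implication of the
second assertion. Conversely, assume that $e\geq5$, and let $N'\subset N\otimes\Q$ be a maximal
even lattice containing $N$. Its rank is at most $7$, so it embeds primitively in the $K3$
lattice $\Lambda_{K3}$ by \cite[Theorem 1.14.4]{Ni}. By Witt's theorem, the identity of
$N\otimes\Q$ extends to an isometry from $H^2(X_\C,\Q)$ to $\Lambda_{K3}\otimes\Q$. Transport
the period of $X$ by this isometry. The surjectivity of the period map gives a projective $K3$
surface $X'$, isogenous to $X$, with N\'eron-Severi lattice $N'$.

Polarize $X$ and $X'$ by proportional classes, after composing the isometry with reflections
and a sign. Their period points then have a common preimage in a finite cover of the two
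corresponding Shimura varieties. The period maps are defined over $\overline\Q$ and are
quasi-finite, see \cite{MP}, so $X'$ is defined over a number field. By Theorem \ref{fail}, no
finite set of places certifies its Picard number.
\end{proof}

\begin{rk}
Theorems \ref{two} and \ref{fail} show that the minimum of $b(\Sigma)$ is exactly $\rho+1$ when
$e=5$ or $6$ and $N$ is maximal. When $e=7$ it is $2$ or $3$, and we have not determined which.
\end{rk}

\end{document}
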